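\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A Short Proof of Strong Duality]{A Short Proof of Strong Duality for\\ Equivalence Couplings and Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60A10; 03E15; 28A35; 90C46.}
\keywords{coupling; equivalence relation; total variation; duality; mutual singularity; Borel equivalence relation}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
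\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Jaffe proved two theorems giving conditions on an equivalence relation $E$ and a $\sigma$-algebra $\G$ under which
\[
\max_{A\in\G}|\P(A)-\P'(A)|=\min_{\tilde\P\in\Pi(\P,\P')}(1-\tilde\P(E))
\]
for all probability measures $\P,\P'$, where $\Pi(\P,\P')$ is the set of their couplings. We give a short, self-contained proof of both. The idea is that the identity only has to be checked when its right side equals one. The theorem on increasing unions then follows by taking the limit superior of a sequence of events, and it holds on every measurable space. Together with theorems of Kellerer and Lusin, the same idea shows that every Borel equivalence relation is strongly dualizable, as Jaffe conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Two probability measures $\P,\P'$ on a measurable space $(\Omega,\F)$ can be compared through either of two optimization problems. Given an equivalence relation $E\in\F\otimes\F$, the \emph{equivalence coupling problem} is to
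\begin{equation}\label{eqn:EC}
\text{minimize}\quad 1-\tilde\P(E)\quad\text{over}\quad\tilde\P\in\Pi(\P,\P'),\tag{EC}
\end{equation}
where $\Pi(\P,\P')$ is the set of couplings of $\P$ and $\P'$. Given a sub-$\sigma$-algebra $\G\subseteq\F$, the \emph{total variation problem} is to
\begin{equation}\label{eqn:TV}
\text{maximize}\quad|\P(A)-\P'(A)|\quad\text{over}\quad A\in\G.\tag{TV}
\end{equation}
Following Jaffe \cite{Jaffe}, the pair $(E,\G)$ satisfies \emph{strong duality} if $E\in\F\otimes\F$ and, for every choice of $\P$ and $\P'$, both problems have optimizers and their optimal values are equal. Our aim is to prove the two main theorems of \cite{Jaffe} by a much shorter argument.

\subsection{Review of Prior Work}

The classical example is the maximal coupling of two measures, for which $E$ is the diagonal and $\G=\F$. Goldstein \cite{Goldstein} treated eventual equality and the tail $\sigma$-algebra, Aldous and Thorisson \cite{AldousThorisson} treated shifts, and Thorisson \cite{Thorisson} and Georgii \cite{Georgii} treated more general actions.

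The general theorems, stated below, are \cite[Theorems~3.13 and~3.14]{Jaffe}. Their proofs begin by using regular conditional distributions to reduce to the case in which \eqref{eqn:TV} has value zero. The first theorem then takes a second conditioning argument. The second takes a recursively defined sequence of optimal couplings, total variation estimates for the remainders, a convex relaxation of \eqref{eqn:TV}, and weak compactness in $L^2$.

Several of our ingredients come from this literature. Removing matched mass until none is left is a standard device in coupling theory. The closest use of it that we know is by Tsirelson \cite[Section~5]{Tsirelson}, who couples measures that agree on invariant sets, for a special class of Borel equivalence relations, by reducing to the existence of one non-zero sub-coupling. Completing a sub-coupling by a product measure is classical; see \cite[Lemma~3.8]{Jaffe}. The conditional product in our proof of Theorem~\ref{thm:basic} combines the constructions of \cite[Proposition~3.9 and Theorem~3.13]{Jaffe}. Singularity of the unmatched marginals appears as an optimality condition in \cite[Proposition~3.12]{Jaffe}, and a limit superior of events is used to separate two points in \cite[Corollary~3.23]{Jaffe}. Our contribution is to make singularity the test for strong duality, which renders the reduction, the estimates, the relaxation, and the compactness argument unnecessary.

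\subsection{Relation to Kantorovich Duality}

Problem \eqref{eqn:EC} is an optimal transport problem with cost $1-\ind_E$. Kellerer's duality theorem \cite{Kellerer} covers bounded Borel costs, but it does not provide a minimizer. For a general Borel equivalence relation, Pratelli and Rigo \cite{PratelliRigo} express the infimum in \eqref{eqn:EC} as a total variation distance over a $\sigma$-algebra of universally measurable sets, and they obtain a minimizer after modifying one marginal. Jaffe and Raban \cite{JaffeRaban} prove a duality for $F_\sigma$ preorders and show that minimizers can fail to exist there. Our proof of the two main theorems uses no form of Kantorovich duality.

\subsection{Statement of Main Results}

As in \cite{Jaffe}, put
\begin{align*}
E^\ast&:=\{A\in\F:\ind_A(\omega)=\ind_A(\omega')\text{ for all }(\omega,\omega')\in E\},\\
\G^\ast&:=\{(\omega,\omega')\in\Omega\times\Omega:\ind_A(\omega)=\ind_A(\omega')\text{ for all }A\in\G\}.
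\end{align*}
The inclusions $\G\subseteq E^\ast$ and $E\subseteq\G^\ast$ say the same thing, so we write only the first. The two theorems are as follows.

\begin{customthm}{\ref{thm:basic}}
Let $(\Omega,\F)$ be standard Borel. Strong duality holds for every pair $(E,\G)$ with $\G\subseteq E^\ast$ and $E\in\G\otimes\G$.
\end{customthm}

\begin{customthm}{\ref{thm:union}}
Let $(\Omega,\F)$ be any measurable space. If strong duality holds for each of the pairs $(E_n,\G_n)$, $n\in\N$, where $E_n$ increases and $\G_n$ decreases with $n$, then it holds for $(\bigcup_nE_n,\bigcap_n\G_n)$.
\end{customthm}

The second statement is more general than the original, which assumes a standard Borel space.

Both theorems come from one criterion (Proposition~\ref{prop:criterion}): when $\G\subseteq E^\ast$, it is enough to check strong duality for those $\P,\P'$ at which \eqref{eqn:EC} has value \emph{one}. This is a more convenient test than the value zero. Measures that agree on $\bigcap_n\G_n$ need not agree on any $\G_n$, whereas measures are singular on $\bigcap_n\G_n$ exactly when they are singular on every $\G_n$.

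Call $E$ \emph{strongly dualizable} if $(E,E^\ast)$ satisfies strong duality, and call $\G$ \emph{strongly dualizable} if $(\G^\ast,\G)$ does. The two main corollaries of \cite{Jaffe} concern these notions, and we recover them as Corollaries~\ref{cor:hypersmooth} and~\ref{cor:tail}. The criterion also settles \cite[Conjectures~1.1 and~1.2]{Jaffe}, on Borel and $F_\sigma$ relations:

\begin{customthm}{\ref{thm:Borel}}
If $(\Omega,\F)$ is standard Borel, then each equivalence relation $E\in\F\otimes\F$ is strongly dualizable.
\end{customthm}

This last result relies on theorems of Kellerer and Lusin. Nothing else in the paper depends on it.

\section{Proofs of Main Results}

Unless we say otherwise, $(\Omega,\F)$ is an arbitrary measurable space, $E$ is an equivalence relation on $\Omega$, $\G$ is a sub-$\sigma$-algebra of $\F$, and $\P,\P'$ are probability measures on $\F$.

\subsection{Preliminaries}

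Measures are non-negative, and $|M|$ is the total mass of $M$. Beyond elementary measure theory, the two main theorems need only the Hahn decomposition and the existence of regular conditional distributions \cite[Corollary~10.4.6]{Bogachev}. The latter says that, if $(\Omega,\F)$ is standard Borel, then for any $\P$ and $\G$ there are probability measures $K(\omega,\cdot)$ on $\F$, $\omega\in\Omega$, such that $K(\cdot,B)$ is a $\G$-measurable version of $\P(B\mid\G)$ for each $B\in\F$.

\begin{definition}
Let $E\in\F\otimes\F$. An \emph{$E$-sub-coupling} of $\P,\P'$ is a measure $M$ on $\F\otimes\F$ that vanishes off $E$ and satisfies
\[
M(B\times\Omega)\le\P(B),\qquad M(\Omega\times B)\le\P'(B)\qquad\text{for all }B\in\F.
\]
We call $\P,\P'$ \emph{$E$-disjoint} if their only $E$-sub-coupling is zero, and \emph{$\G$-singular} if $\P(A)=1$ and $\P'(A)=0$ for some $A\in\G$.
\end{definition}

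If $\P,\P'$ are $E$-disjoint, then every coupling $\tilde\P$ has $\tilde\P(E)=0$, because $\tilde\P(\,\cdot\cap E)$ is an $E$-sub-coupling.

\begin{lemma}\label{lem:maximal}
For $E\in\F\otimes\F$, any $\P,\P'$ have an $E$-sub-coupling $M$ that is maximal, in the sense that $M+N$ is an $E$-sub-coupling only for the measure $N=0$.
\end{lemma}

\begin{proof}
We choose measures $M_1,M_2,\ldots$ in turn. Call a measure $N$ available at step $n$ if $M_1+\cdots+M_{n-1}+N$ is an $E$-sub-coupling; the zero measure is available, and available measures have mass at most one. Let $M_n$ be an available measure whose mass is at least half the supremum of the available masses. Then $M:=\sum_nM_n$ is an $E$-sub-coupling, since its partial sums are, and in particular $|M_n|\to0$. If $M+N$ is an $E$-sub-coupling, then $N$ was available at every step, so $|N|\le2|M_n|\to0$.
\end{proof}

\subsection{Singularity}

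We can now prove the criterion.

\begin{proposition}\label{prop:criterion}
For $E\in\F\otimes\F$, the pair $(E,\G)$ satisfies strong duality if and only if
\begin{itemize}
\item[(i)] $\G\subseteq E^\ast$, and
\item[(ii)] any two $E$-disjoint probability measures are $\G$-singular.
\end{itemize}
\end{proposition}

\begin{proof}
Assume strong duality. For $(\omega,\omega')\in E$, the coupling $\delta_{(\omega,\omega')}$ of $\delta_\omega,\delta_{\omega'}$ shows that \eqref{eqn:EC} has value zero. Hence so does \eqref{eqn:TV}, which gives (i). If $\P,\P'$ are $E$-disjoint, then \eqref{eqn:EC} has value one. Hence $|\P(A)-\P'(A)|=1$ for some $A\in\G$, and either $A$ or its complement gives (ii).

Conversely, assume (i) and (ii), and fix $\P,\P'$. For $A\in\G$, (i) gives $|\ind_A(\omega)-\ind_A(\omega')|\le1-\ind_E(\omega,\omega')$. Integrating, we get
\[
|\P(A)-\P'(A)|\le1-\tilde\P(E)\qquad\text{for all }A\in\G\text{ and }\tilde\P\in\Pi(\P,\P').
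\]
It therefore suffices to find one $A$ and one $\tilde\P$ satisfying the reverse inequality.

Take $M$ from Lemma~\ref{lem:maximal}. The remainders
\[
\Q:=\P-M(\,\cdot\times\Omega),\qquad\Q':=\P'-M(\Omega\times\cdot\,)
\]
are measures of the same mass $c:=1-M(E)$. If $c=0$, take $\tilde\P:=M$ and $A:=\varnothing$. If $c>0$, then $\Q/c$ and $\Q'/c$ are $E$-disjoint, since for any $E$-sub-coupling $N$ of them, $M+cN$ is an $E$-sub-coupling of $\P,\P'$. By (ii), some $A\in\G$ has $\Q(A)=c$ and $\Q'(A)=0$. Also $M(A\times\Omega)=M(\Omega\times A)$, because $M$ vanishes off $E$ and $A\in E^\ast$. So the coupling $\tilde\P:=M+c^{-1}\,\Q\otimes\Q'$ of $\P,\P'$ satisfies
\[
\P(A)-\P'(A)=\Q(A)-\Q'(A)=c=1-M(E)\ge1-\tilde\P(E).\qedhere
\]
\end{proof}

\subsection{Strong Duality}

Each main theorem is now a matter of checking the criterion.

\begin{theorem}\label{thm:basic}
Let $(\Omega,\F)$ be standard Borel. Strong duality holds for every pair $(E,\G)$ with $\G\subseteq E^\ast$ and $E\in\G\otimes\G$.
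\end{theorem}

\begin{proof}
We have $E\in\F\otimes\F$, and (i) is assumed. For (ii), we suppose that $\P,\P'$ are not $\G$-singular and find a non-zero $E$-sub-coupling.

Let $H\in\G$ be the positive set of a Hahn decomposition of $\P-\P'$ on $\G$, and put $\nu(B):=\P(B\setminus H)+\P'(B\cap H)$ for $B\in\G$. Then $\nu\le\P$ and $\nu\le\P'$ on $\G$. Moreover $\nu\ne0$, since otherwise $\P(H)=1$ and $\P'(H)=0$. Let $K,K'$ be regular conditional distributions of $\P,\P'$ given $\G$, and define a measure on $\F\otimes\F$, of mass $|\nu|>0$, by
\[
M:=\int_\Omega K(\omega,\cdot)\otimes K'(\omega,\cdot)\,d\nu(\omega).
\]
For $B\in\F$ we have $M(B\times\Omega)=\int K(\cdot,B)\,d\nu\le\int K(\cdot,B)\,d\P=\P(B)$, and in the same way $M(\Omega\times B)\le\P'(B)$.

For $B,B'\in\G$ we have $K(\cdot,B)=\ind_B$ and $K'(\cdot,B')=\ind_{B'}$ $\nu$-almost everywhere, so $M(B\times B')=\nu(B\cap B')$. By the $\pi$-$\lambda$ theorem, $M$ agrees on $\G\otimes\G$ with the image of $\nu$ under $\omega\mapsto(\omega,\omega)$. Since $E$ belongs to $\G\otimes\G$ and contains the diagonal, $M$ vanishes off $E$.
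\end{proof}

\begin{theorem}\label{thm:union}
Let $(\Omega,\F)$ be any measurable space. If strong duality holds for each of the pairs $(E_n,\G_n)$, $n\in\N$, where $E_n$ increases and $\G_n$ decreases with $n$, then it holds for $(\bigcup_nE_n,\bigcap_n\G_n)$.
\end{theorem}

\begin{proof}
Put $E:=\bigcup_nE_n\in\F\otimes\F$ and $\G:=\bigcap_n\G_n$. Each $(E_n,\G_n)$ satisfies (i) and (ii) of Proposition~\ref{prop:criterion}, so $\G\subseteq\bigcap_nE_n^\ast=E^\ast$. If $\P,\P'$ are $E$-disjoint, then they are $E_n$-disjoint for every $n$, so there are $A_n\in\G_n$ with $\P(A_n)=1$ and $\P'(A_n)=0$. The event $A:=\bigcap_m\bigcup_{n\ge m}A_n$ lies in $\G$, because the $\G_n$ decrease, and it has $\P(A)=1$ and $\P'(A)=0$. Thus $(E,\G)$ satisfies (i) and (ii).
\end{proof}

This completes the proof of the two main theorems. The remaining subsections record consequences.

\subsection{Given an equivalence relation}

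A relation $E$ is \emph{smooth} if it has the form $\{(\omega,\omega'):\phi(\omega)=\phi(\omega')\}$ for a measurable map $\phi$ into a standard Borel space.

\begin{corollary}[{\cite[Corollary~3.18]{Jaffe}}]\label{cor:hypersmooth}
If $(\Omega,\F)$ is standard Borel and $E_1\subseteq E_2\subseteq\cdots$ are smooth, then $\bigcup_nE_n$ is strongly dualizable.
\end{corollary}

\begin{proof}
A map $\phi_n$ defining $E_n$ is $E_n^\ast$-measurable, and the diagonal of its target space is product-measurable. Hence $E_n\in E_n^\ast\otimes E_n^\ast$, and Theorem~\ref{thm:basic} applies to $(E_n,E_n^\ast)$. The $E_n^\ast$ decrease to $(\bigcup_nE_n)^\ast$, so Theorem~\ref{thm:union} finishes the proof.
\end{proof}

To reach all Borel equivalence relations we quote two deeper facts about a standard Borel space $(\Omega,\F)$.
\begin{itemize}
\item[(K)] If $R\in\F\otimes\F$ is null for every coupling of $\P,\P'$, then there are $B,B'\in\F$ with $\P(B)=\P'(B')=1$ and $R\cap(B\times B')=\varnothing$. This is a consequence of Kellerer's duality \cite{Kellerer}; see \cite[Proposition~2.1]{BGMS}.
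\item[(L)] If $C,C'\subseteq\Omega$ are disjoint analytic sets, then some set in $\F$ contains $C$ and is disjoint from $C'$. This is Lusin's separation theorem \cite[Theorem~14.7]{Kechris}.
\end{itemize}
The iteration of (L) below is the standard proof of its invariant version \cite[Exercise~14.14]{Kechris}.

\begin{theorem}\label{thm:Borel}
If $(\Omega,\F)$ is standard Borel, then each equivalence relation $E\in\F\otimes\F$ is strongly dualizable.
\end{theorem}

\begin{proof}
We check (ii) of Proposition~\ref{prop:criterion} for $\G=E^\ast$. Let $\P,\P'$ be $E$-disjoint, and take $B,B'$ from (K) with $R=E$. For $D\in\F$, let $[D]$ be the union of the equivalence classes that meet $D$. It is analytic, being a projection of $E\cap(D\times\Omega)$.

The set $B_0:=B$ is disjoint from $[B']$. If $B_n\in\F$ is disjoint from $[B']$, then so is $[B_n]$, and (L) gives $B_{n+1}\in\F$ that contains $[B_n]$ and is disjoint from $[B']$. The set $A:=\bigcup_nB_n\in\F$ satisfies $[A]=A$, so $A\in E^\ast$. It contains $B$ and is disjoint from $B'$, so $\P(A)=1$ and $\P'(A)=0$.
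\end{proof}

\subsection{Given a sub-$\sigma$-algebra}

Finally, we deduce the corresponding statement for $\sigma$-algebras.

\begin{corollary}[{\cite[Corollary~3.23]{Jaffe}}]\label{cor:tail}
If $(\Omega,\F)$ is standard Borel and $\G_1\supseteq\G_2\supseteq\cdots$ are countably generated sub-$\sigma$-algebras, then $\G:=\bigcap_n\G_n$ is strongly dualizable.
\end{corollary}

\begin{proof}
The sets that do not separate two given points form a $\sigma$-algebra. So, if $B_1,B_2,\ldots$ generate $\G_n$, then
\[
\G_n^\ast=\bigcap_k\{(\omega,\omega'):\ind_{B_k}(\omega)=\ind_{B_k}(\omega')\}\in\G_n\otimes\G_n.
\]
Theorem~\ref{thm:basic} applies to each $(\G_n^\ast,\G_n)$, and Theorem~\ref{thm:union} gives strong duality for $(E,\G)$ with $E:=\bigcup_n\G_n^\ast$. The only coupling of $\delta_\omega$ and $\delta_{\omega'}$ is $\delta_{(\omega,\omega')}$, so this duality yields
\[
\max_{A\in\G}|\ind_A(\omega)-\ind_A(\omega')|=1-\ind_E(\omega,\omega')
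\]
for all $\omega,\omega'\in\Omega$. That is, $E=\G^\ast$.
\end{proof}

\end{document}
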